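\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem 1A}
\newtheorem*{thmB}{Theorem 1B}
\newtheorem*{thmC}{Theorem 2}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\def\A{\mathcal A}\def\bA{\mathbb A}\def\C{\mathbb C}\def\E{\mathbb E}
\def\P{\mathbb P}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\O{\mathcal O}
\def\cG{\mathcal G}\def\cH{\mathcal H}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cV{\mathcal V}
\def\cZ{\mathcal Z}\def\fL{\mathfrak L}\def\fM{\mathfrak M}
\def\fH{\mathfrak H}\def\fO{\mathfrak O}\def\fB{\mathfrak B}
\def\ov{\overline}\def\wt{\widetilde}\def\wh{\widehat}
\def\ev{\mathrm{ev}}\def\GW{\mathrm{GW}}\def\AJ{\mathrm{AJ}}
\def\vir{\mathrm{vir}}\def\red{\mathrm{red}}\def\Aut{\mathrm{Aut}}
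\def\Pic{\mathrm{Pic}}\def\pr{\mathrm{pr}}\def\val{\mathrm{val}}
\def\hh{\mathsf h}

\begin{document}

\title{Comparing Standard and Reduced Genus-One\\
Gromov-Witten Invariants of Normal Crossings Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We extend Zinger's comparison of standard and reduced genus-one Gromov-Witten invariants to the logarithmic invariants of a smooth projective variety with a simple normal crossings divisor. Every such pair has a reduced virtual class that satisfies the hyperplane relation. For arbitrary contact orders and descendants, we express the difference between the two theories through genus-zero invariants and universal classes coming from Hurwitz spaces. For a smooth divisor and primary insertions, the difference is a single explicit genus-zero integral. In dimension three this gives a relative Getzler-Pandharipande formula.
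\end{abstract}

\tableofcontents

\section{Introduction}

A genus-one stable map may contract its elliptic component. Such maps contribute to the genus-one GW-invariants although their images are rational, and they spoil the hyperplane relation. Zinger's reduced invariants \cite{Z2} leave these contributions out and satisfy that relation \cite{LZ}. The main theorem of \cite{Z1} identifies what is left out. It is a combination of genus-zero invariants whose coefficients are intersection numbers on the blowups of $\ov\cM_{1,N}$ constructed in \cite{VZ}. Algebraic proofs were later found for the quintic \cite{CL}, for threefolds \cite{CM}, and for complete intersections \cite{LO}. Reduced invariants in higher genus are constructed in \cite{CMMP,ES,Xu}.

These works impose no tangency conditions along a divisor. Battistella, Nabijou, and Ranganathan \cite{BNR1} constructed reduced genus-one invariants relative to a very ample smooth divisor. They computed them by a recursion that does not involve the standard genus-one theory. For toric pairs, the main component is desingularized by the well-spaced curves of \cite{RSW2}. Koyama \cite{Ko} recently compared the resulting counts with logarithmic GW-invariants for toric threefolds. To our knowledge, no analogue of Zinger's theorem has been available for general pairs, or even for a hyperplane in $\P^n$.

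In this paper we prove such a theorem for every smooth projective $X$ and every simple normal crossings divisor $D$, in all dimensions and with descendants; see Theorem~1A. It comes from an identity in the Chow group, Proposition~\ref{cycle_prp}. For $D=\emptyset$ its right-hand side is that of Theorem~1A in \cite{Z1}. For smooth $D$ and primary insertions we sum all the terms. The result, Theorem~1B, is
$$\GW_1(\mu)-\GW_1^0(\mu)=-\frac1{24}\int_{[\wt M_0^\bullet]^\vir}
\ev_0^*c\big(TX(-\log D)\big)\,\frac{1+\kappa}{1-\psi_0+\delta}\,\prod_j\ev_j^*\mu_j,$$
where $\delta$ and $\kappa$ are explicit boundary divisors on a blowup $\wt M_0^\bullet$ of the genus-zero moduli space with one more marked point.

Two features are absent from the absolute theory. First, a contracted elliptic curve in $D$ carries rational functions that record the normal directions to~$D$, so it lies in a Hurwitz space. Second, the leading coefficients of these functions constrain the smoothing parameters of the nodes, so the boundary strata are not products. The second feature makes the answer only piecewise polynomial in the contact orders: the coefficient of a boundary divisor in $\kappa$ is the square of the \emph{smallest} contact order at its nodes.

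\medskip\noindent
\emph{Remark.} Our methods are algebraic and do not cover symplectic pairs. If $D$ is singular or descendants are present, the coefficients are given as intersection classes and we do not evaluate them in closed form. Well-spacedness also restricts curves whose genus-one part is not contracted, so the formula of \cite{Ko} is not a special case of ours.

\medskip
Section~\ref{overview_sec} contains the definitions, the main theorem, and the application to threefolds. Theorem~1A is proved in Section~\ref{A_sec} and Theorem~1B in Section~\ref{B_sec}. From \cite{Z1} we take the idea of telescoping over the exceptional divisors of the Vakil-Zinger blowups, and from \cite{RSW1} the tropical description of these blowups. Our reduced space is a dilatation, a construction closely related to the derived blowups of \cite{HKR}. We compare virtual classes with a master space in the style of \cite{Th}, and obtain a virtual form of the residual intersection formula of \cite[Chapter 9]{F}.

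\section{Overview}\label{overview_sec}

\subsection{Logarithmic Gromov-Witten Invariants}

We work over $\C$, with rational Chow groups and fine saturated (fs) log structures. Virtual pullbacks are those of \cite{M}; they commute with proper pushforwards, flat pullbacks, and Gysin maps. We write $[m]=\{1,\dots,m\}$.

Let $X$ be a smooth projective variety of dimension $n$. Let $D=D_1+\dots+D_r$, with $r\ge0$, be a normal crossings divisor with every $D_l$ smooth. It defines a smooth morphism $X\to\A^r$, where $\A=[\bA^1/\C^*]$, with relative tangent bundle
$$T=TX(-\log D).$$
Fix a curve class $\beta\neq0$ and contact orders $b_1,\dots,b_k\in\Z_{\ge0}^r$ with sum $D\cdot\beta=(D_l\cdot\beta)_l$. We take $k\ge1$ so that all stabilizers are affine.

A \emph{weighted curve} is a prestable marked curve with an effective class $\beta_v$ on each component $v$, such that the components of weight zero are stable. Let $\fM_g$ be the smooth stack of $k$-marked weighted curves of genus $g$ and total weight $\beta$.

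A log map $C\to\A^r$ is a piecewise linear function $h$ on the dual graph of $C$, with $r$ nonnegative entries and integer slopes. It determines $r$ line bundles with sections, written collectively as $(\cL,s)$. The degree of $\cL$ on $v$ is the sum of the outgoing slopes at $v$. We call $h$ \emph{balanced} if this sum is always $D\cdot\beta_v$. Let $\fL_g$ be the stack of weighted log curves with a balanced function $h$ of slope $b_j$ on the $j$th leg. We use two known facts.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The morphism $\fL_g\to\fM_g$ is log \'etale \cite{AW}. Thus $\fL_g$ is log smooth, and the smooth curves with $s\not\equiv0$ in every entry are dense in it.
\item\label{L2} For fixed contact orders, the morphism from log maps to triples $(C,\cL,s)$ is finite \cite{Ch}.\footnote{In \cite{Ch} the target is projective and $r=1$. Writing $\cL$ as a ratio of two sufficiently ample bundles lifts any triple to a stable map into $\P(\O\oplus\O(1,-1))$ over a product of two projective spaces, near which the space of stable maps is smooth over the stack of triples. So finiteness descends. The case of general $r$ follows by taking fs fiber products.}
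\end{enumerate}

The space $\ov M_g$ of log stable maps \cite{AC,Ch,GS} is the stack over $\fL_g$ of lifts $f\!:C\to X$ of $C\to\A^r$ with degrees $\beta_v$. Its virtual class is defined by the relative obstruction theory $R\pi_*f^*T$. Let $\mu=(c_1,\dots,c_k;\mu_1,\dots,\mu_k)$, where $c_j\ge0$ and $\mu_j$ is a cohomology class on the intersection of the $D_l$ with $b_{jl}>0$. Put
\begin{equation}\label{GW_e}
\GW_g(\mu)=\int_{[\ov M_g]^\vir}\prod_{j=1}^k\psi_j^{c_j}\ev_j^*\mu_j.
\end{equation}
Odd classes are reordered with the usual signs. For smooth $D$, these are the relative invariants of \cite{Li}, with $\psi$-classes pulled back from stable maps to $X$; see \cite{AMW}.

The \emph{core} of a genus-one curve is its minimal subcurve of genus one. In Subsection~\ref{ghost_subs} we construct the \emph{ghost locus} $\cG\subset\fL_1$. It is the closed substack where the core has weight zero and $C\to\A^r$ factors through the contraction $\tau\!:C\to C^0$ of the components of weight zero. The curves $C^0$ have arithmetic genus zero.

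Choose a projective birational morphism $\wh\fL\to\fL_1$ from a smooth stack such that the preimage $\Delta$ of $\cG$ is a Cartier divisor. Let $M\to\wh\fL$ and $Z\to\Delta$ be the derived stacks of lifts to $X$ of $C\to\A^r$ and of $C^0\to\A^r$, as in \cite{STV}. For a derived scheme $S$ over $\wh\fL$, let $S_\Delta$ be its derived restriction to $\Delta$. Define
\begin{equation}\label{red_e}
M^\red(S)=M(S)\times_{M(S_\Delta)}Z(S_\Delta).
\end{equation}

\begin{prp}\label{red_prp}
The stack $M^\red$ is proper and quasi-smooth, of the same virtual dimension as $\ov M_1$. The pushforward $[\ov M_1]^\red$ of its virtual class to $\ov M_1$ does not depend on $\wh\fL$.
\begin{enumerate}[label=(\arabic*)]
\item If $L$ is a very ample line bundle on $X$, then $\pi_*f^*L$ extends from the complement of $\Delta$ to a vector bundle $\cV_L$ on $M^\red$. If $X'\in|L|$ is smooth and $X'+D$ has normal crossings, then the reduced class of $(X',D\cap X')$, summed over the classes mapping to $\beta$, pushes forward to the image of $e(\cV_L)\cap[M^\red]^\vir$.
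\item If $X=\P^n$ and $D$ is a hyperplane, then $[\ov M_1]^\red$ is the class of the closure of the locus of maps with smooth domain and image not in $D$.
\end{enumerate}
\end{prp}

The \emph{reduced invariant} $\GW_1^0(\mu)$ is defined by using $[\ov M_1]^\red$ in \eqref{GW_e}. By (2), this class agrees for a hyperplane in $\P^n$ with the pushforward of the class of \cite{BNR1}.

\subsection{Main Theorem}\label{main_subs}

A \emph{type} is a tuple $\rho=(J;(\beta_i,J_i)_{i\in[m]})$, taken up to reordering of the pairs, where $m\ge1$,
$$\beta=\beta_1+\dots+\beta_m,\qquad [k]=J\sqcup J_1\sqcup\dots\sqcup J_m,$$
and the $\beta_i$ are effective. If $r\le1$, we require $\beta_i\neq0$. If $r\ge2$, we also allow $\beta_i=0$ when $|J_i|\ge2$. A type describes an \emph{inner curve} of weight zero, carrying the points in $J$, with $m$ rational \emph{branches} attached. Let $\Aut\,\rho$ be the group of permutations preserving the pairs, and put
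$$|\rho|=m+|J|,\qquad a_i=D\cdot\beta_i-\sum_{j\in J_i}b_j\in\Z^r.$$
Let $\nu=\nu(\rho)$ be the dimension of the span of the $a_i$ and of the $b_j$ with $j\in J$. We call $\rho$ \emph{level} if $\nu=0$ and \emph{steep} otherwise.

Let $G=(\C^*)^{r+1}$, with equivariant parameters $H_1,\dots,H_r,z$. It acts on $\bA_\rho=\C^{mr}$, with weight $H_l+a_{il}z$ on the coordinate $u_{il}$. Define a linear subspace $\Lambda_\rho\subset\bA_\rho$ by imposing, for each $l\in[r]$,
\begin{equation}\label{Lambda_e}
\begin{cases}
u_{1l}=\dots=u_{ml},&\text{if all $a_{il}$ and all $b_{jl}$ with $j\in J$ vanish};\\
u_{il}=0\text{ whenever }a_{il}\le0,&\text{otherwise}.
\end{cases}
\end{equation}

\medskip\noindent
\emph{Genus-zero invariants.}
Let $\fB_i$ be the stack of genus-zero weighted log curves of weight $\beta_i$, marked by $\{0\}\sqcup J_i$, with a balanced function $h$ which is nonnegative at the vertices and has slope $a_i$ on leg $0$ and slope $b_j$ on leg $j$. Let $L_i$ be the tangent line at the point $0$. Let $\fB_i^+$ parametrize in addition a length $\ell_i$ such that the value $h_i$ of $h$ at distance $\ell_i$ along leg $0$ is nonnegative. Both $\ell_i$ and $h_i$ determine line bundles with sections, $\O(\ell_i)$ and $\O(h_i)$.

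Let $\fO_\rho$ parametrize a point of $\prod\fB_i^+$, line bundles $\cL_0=(\cL_{0,l})_l$ and $\gamma$, and isomorphisms
$$\cL|_{0}\cong\cL_0,\qquad \O(\ell_i)\cong L_i\otimes\gamma^*$$
on each branch, such that the resulting map $\gamma\to\bigoplus L_i$ is nowhere zero. Then $\O(h_i)=\cL_0\otimes\gamma^{-a_i}$. The sections of these bundles define a morphism $\fO_\rho\to[\bA_\rho/G]$, under which $H_l=c_1(\cL_{0,l})$ and $z=c_1(\gamma^*)$.

Choose a smooth projective toric modification $Y\to\bA_\rho$ such that the fs base change of this morphism is flat. From now on, denote this base change by
$$q\!:\fO_\rho\longrightarrow[Y/G].$$
Such a $Y$ exists. It suffices to subdivide until the image of every cone is a union of cones \cite[Section 4]{AK}, for then $q$ is equidimensional with Cohen-Macaulay source. If $r\le1$ we take $Y=\bA_\rho$; for $r=1$ each $\fB_i^+$ is integral and dominates $\A$, so is flat over it.

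Let $Y_\rho\subset Y$ be the preimage of $\Lambda_\rho$. By \eqref{Lambda_e}, over $Y_\rho$ the sections $s$ on the branches are regular and agree at $0$. So the wedge of the branches maps to $\A^r$. Let $\cZ_\rho$ be the stack of lifts of this map to $X$. It is proper (Subsection~\ref{split_subs}) and has an evaluation map $\ev_0$ at the common point. Flat pullback by $q$, followed by the genus-zero virtual pullback, gives
$$q^!\!:A_*^G(Y_\rho)\longrightarrow A_*(\cZ_\rho).$$

\medskip\noindent
\emph{Coefficients.}
In the notation of \cite{Z1}, let $\wt\cM_\rho$ be the blowup $\wt\cM_{1,([m],J)}$ of $\ov\cM_{1,[m]\sqcup J}$ if $r\le1$, and the blowup $\wt\cM_{1,([m]\sqcup J,\emptyset)}$ if $r\ge2$. Let $\wt\E$ be the Hodge bundle $\E$ twisted by all exceptional divisors, and put $\tilde\psi=c_1(\wt\E)$.

Let $\cH_\rho$ be the moduli space of smooth genus-one curves marked by $[m]\sqcup J$, with a nonzero vector field $\theta$ and rational functions $x_1,\dots,x_r$ such that
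$$\operatorname{div}x_l=\sum_{j\in J}b_{jl}p_j-\sum_{i\in[m]}a_{il}p_i.$$
Let $u_{il}$ be the leading coefficient of $x_l$ at $p_i$, in a local coordinate $w$ with $\theta(w)=1$. The pair $(\theta,u)$ embeds $\cH_\rho$ in $\wt\E^*\times Y$. Its image is $G$-invariant if $G$ acts on the fibers of $\wt\E^*$ with weight $-z$. Let $\ov\cH_\rho$ be the closure, and let $\partial\cH_\rho$ be the Cartier divisor cut on it by the zero section of $\wt\E^*$. By Lemma~\ref{inner_lmm}, the proper projection $\pr\!:\partial\cH_\rho\to Y$ has image in $Y_\rho$. Define
\begin{equation}\label{Theta_e}
\Theta_\rho=\pr_*\bigg(\frac{\prod_{j\in J}\psi_j^{c_j}}{1+\tilde\psi}\cap[\partial\cH_\rho]\bigg)\in A_*^G(Y_\rho).
\end{equation}
Given $Y$, this class depends only on the integers $a_i$, $b_j$, and $c_j$.

\begin{thmA}
For every $X$, $D$, $\beta$, $(b_j)$, and $\mu$ as above, with $\mu_J=\prod_{j\in J}\mu_j$,
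\begin{equation}\label{A_e}
\GW_1(\mu)-\GW_1^0(\mu)=\sum_\rho\frac1{|\Aut\,\rho|}\int_{q^!\Theta_\rho}
\frac{\ev_0^*\big(c(T)\mu_J\big)}{1-z}\prod_{j\notin J}\psi_j^{c_j}\ev_j^*\mu_j.
\end{equation}
\end{thmA}

Suppose now that $r\le1$. Then $A_*^G(\Lambda_\rho)$ is a polynomial ring, so $\Theta_\rho=\Theta_\rho(H,z)$ is a polynomial. The integral in \eqref{A_e} becomes
\begin{equation}\label{smooth_e}
\int_{[\ov M_\rho]^\vir}\bigg[\frac{\Theta_\rho(\ev_0^*D,z)}{1-z}\bigg]_{z^{m-1+p}\mapsto\eta_p}
\ev_0^*\big(c(T)\mu_J\big)\prod_{j\notin J}\psi_j^{c_j}\ev_j^*\mu_j.
\end{equation}
Here $\eta_p$ is the sum of all degree-$p$ monomials in the classes $c_1(L_i^*)$, and $\eta_p=0$ for $p<0$. The space $\ov M_\rho$ is the fiber product of the genus-zero moduli spaces of the branches, over $X$ if $\rho$ is level and over $D$ if $\rho$ is steep. Its virtual class is the Gysin pullback by the small diagonal. In the steep case, a branch with $a_i\le0$ is given the virtual pullback of the Cartier divisor in $\fB_i$ defined by the value of $h$ at the vertex of leg $0$. For $a_i=0$ this imposes the condition $\ev_0\in D$. For $a_i<0$ it is the refined punctured class of \cite{BNR2}.

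For a level type, $\Theta_\rho$ is the constant $\int_{\wt\cM_\rho}\prod_{j\in J}\psi_j^{c_j}/(1+\tilde\psi)$. Thus for $D=\emptyset$ the right-hand side of \eqref{A_e} is that of \cite[Theorem 1A]{Z1}. By \cite{LT}, our reduced invariants therefore equal Zinger's for every smooth projective $X$.

The simplest steep type has $m=1$, $J=\{j\}$, and $c_j=0$. In this case $p_1-p_j$ is a nonzero $b_j$-torsion point and $\tilde\psi$ restricts to $\lambda=c_1(\E)$. So $\Theta_\rho=-(b_j^2-1)/24$.

To state the closed formula, keep $r\le1$. Add a marked point $0$ of contact order zero to the genus-zero spaces, and indicate this by $\bullet$. Each type with $|\rho|\ge2$ defines a closed stratum of $\fM_0^\bullet$, whose inner curve is rational and carries $\{0\}\sqcup J$. Blow up the proper transforms of these strata in order of increasing $|\rho|$. Let $E_\rho$ be the exceptional divisors, pulled back to the last blowup, and put
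\begin{equation}\label{kappa_e}
\delta=\sum_\rho E_\rho,\qquad\kappa=\sum_\rho\Big(\min_{i\in[m]}a_i^2\Big)E_\rho.
\end{equation}
If $r=0$, then $\kappa=0$. Let $\wt\fL_0^\bullet$ and $\wt M_0^\bullet$ be the fs pullbacks of $\fL_0^\bullet$ and $\ov M_0^\bullet$ to the last blowup.

\begin{thmB}
If $r\le1$ and $c_j=0$ for all $j$, then
\begin{equation}\label{B_e}
\GW_1(\mu)-\GW_1^0(\mu)=-\frac1{24}\int_{[\wt M_0^\bullet]^\vir}
\ev_0^*c(T)\,\frac{1+\kappa}{1-\psi_0+\delta}\,\prod_{j=1}^k\ev_j^*\mu_j.
\end{equation}
\end{thmB}

\subsection{Relative Invariants of Threefolds}

\begin{thmC}
If $D$ is a smooth divisor in a smooth projective threefold $X$ and $c_j=0$ for all $j$, then
$$\GW_1(\mu)=\GW_1^0(\mu)+\frac{2+(K_X+D)\cdot\beta-\sum_jb_j^2}{24}\,\GW_0(\mu).$$
\end{thmC}

\begin{proof}
Only the divisor class $\ev_0^*c_1(T)+\psi_0-\delta+\kappa$ contributes to \eqref{B_e}. The morphism $\wt\fL_0^\bullet\to\fL_0$ is a modification of the universal curve, and the obstruction theory is pulled back by it. A divisor class on $\wt\fL_0^\bullet$ pushes forward to its degree on the general fiber, a $k$-marked $\P^1$. This fiber meets only the $E_\rho$ with $m=1$ and $J=\{j\}$, and for these $a_1=b_j$. So $\psi_0$, $\delta$, and $\kappa$ have degrees $k-2$, $k$, and $\sum b_j^2$. The class $\ev_0^*c_1(T)$ contributes $-(K_X+D)\cdot\beta$ by the divisor equation.
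\end{proof}

For example, let $D\subset\P^3$ be a plane and let the $\mu_j$ be classes of linear subspaces. Proposition~\ref{red_prp}(2) and Kleiman's transversality theorem, applied on $D$ and on its complement, show that $\GW_1^0(\mu)$ counts maps from smooth genus-one curves with the given tangencies and incidences. In degree $d$, the coefficient of $\GW_0(\mu)$ is $(2-3d-\sum b_j^2)/24$. If all $b_j\le1$, this is the coefficient $(2-4d)/24$ of Getzler and Pandharipande \cite{Ge,P}.

\section{Proof of Theorem 1A}\label{A_sec}

\subsection{Blowups of Moduli Spaces of Weighted Curves}\label{blowup_subs}

We recall the blowups of \cite{VZ,HL} in the tropical form of \cite[Section 4.6]{RSW1}.

The \emph{skeleton} of a weighted genus-one graph is the whole graph if $r\ge2$. If $r\le1$, it is the union of the core and the paths to the vertices of nonzero weight. Let $\delta$ be the distance from the core to the nearest vertex of nonzero weight. A circle around the core, of general radius less than $\delta$, cuts $m$ edges of the skeleton and so determines a type $\rho$. By stability, $|\rho|$ increases each time the circle passes a vertex of the skeleton. Let $E_\rho$ be the length of the interval of radii giving the type $\rho$, and put
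$$\delta_N=\sum_{|\rho|\le N}E_\rho.$$

Starting from $\fM^0=\fM_1$, let $\fM^N\to\fM^{N-1}$ be the blowup of the proper transforms of the closed strata of the types with $|\rho|=N$. Inductively, $\delta_{N-1}$ is a Cartier divisor on $\fM^{N-1}$, and these centers are smooth and disjoint. The center for $\rho$ is cut out by the $m$ lengths by which the edges to the branches protrude from the circle of radius $\delta_{N-1}$. The exceptional divisor is their minimum, which is $E_\rho$.

Along this center, the earlier blowups modify only the inner curve and produce $\wt\cM_\rho$. The twist of $\E$ by the distance from the core to the $i$th branch is $L_i$. So the normal bundle of the center is $\wt\E^*\otimes\bigoplus L_i$. Hence on $\fM^N$, as in \cite[Subsection 3.2]{Z1},
\begin{equation}\label{E_e}
E_\rho\cong\Big(\wt\cM_\rho\times\P\big(\textstyle\bigoplus L_i\big)\Big)\big/\Aut\,\rho,\qquad
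\E(\delta_{N-1})|_{E_\rho}=\wt\E,\qquad \E(\delta_N)|_{E_\rho}=\gamma.
\end{equation}
Here the projective bundle lies over the product of the stacks of weighted branches, and $\gamma$ is its tautological line bundle.

Let $\fL^N$ be the fs pullback of $\fL_1$ to $\fM^N$, and let $\wt\fL_1$ be the last of these stacks. Let $t_N$ be a local equation of $\delta_N$.

The same discussion applies to $\fM_0^\bullet$. There the core is the component carrying the point $0$, and $\E$ is the tangent line at $0$, so that $\lambda=-\psi_0$.

\subsection{The Ghost Locus}\label{ghost_subs}

We first describe coordinates near a curve whose core has weight zero. Choose an auxiliary marked point $p_v$ on each component $v$ of nonzero weight. Orient the edges and legs outside the core away from it, and let $v(e)$ be the initial vertex of $e$.

Take a versal deformation of the core and a generator $\omega$ of its Hodge bundle. For each $e$ leaving the core, fix a section $\bar p_e$ through the attaching point, with local coordinate $w=\int_{\bar p_e}\omega$. On every other component, choose an affine coordinate $w$ with its pole at the incoming node. Let $w_e$ be the position of $e$ on $v(e)$, and smooth the node $e$ by the rule $w=w_e+\xi_ew'$. The parameters of the core, the $\xi_e$, and the $w_e$ give a smooth analytic chart of $\fM_1$.

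Let $\zeta_v$ be the product of the $\xi_e$ along the path from the core to $v$. Then $\omega=\zeta_v\,dw$ on $v$. A smooth fiber is identified with the deformed core, and on it the leg at the end of a path $e_0,\dots,e_p$ is the point
\begin{equation}\label{pos_e}
\bar p_{e_0}+\sum_{i=0}^p\zeta_{v(e_i)}w_{e_i}.
\end{equation}
By \ref{L1}, each $\fL^N$ has charts $S\times\{\text{polydisc in the }w_e\}$, with log structure pulled back from $S$.

Let $\cI$ be the ideal generated by the $\zeta_v$ with $\beta_v\neq0$. It is the unit ideal where the core has nonzero weight, and on $\wt\fL_1$ it is the ideal of $\delta$.

\begin{lmm}\label{contr_lmm}
Over the zero scheme of $\cI$ there is a contraction $\tau\!:C\to C^0$ of the components of weight zero. The family $C^0$ is flat of arithmetic genus zero and has a section $o$. Compatibly with base change, $\tau_*\O=\O$ and $R^1\tau_*\O=o_*\E^*$.
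\end{lmm}

\begin{proof}
Let $P$ be a relative effective divisor in the smooth locus, meeting exactly the components of nonzero weight. Locally on the base,
\begin{equation}\label{res_e}
R\pi_*\O(P)\cong\O\oplus\big[\pi_*\O_P(P)\xrightarrow{\ \mathrm{res}\ }\E^*\big],
\end{equation}
where res is the residue pairing with $\omega$. Since $\omega=\zeta_v\,dw$ on $v$, the image of res is $\cI\,\E^*$.

Now restrict to $\cI=0$. Then $\O(P)$ is globally generated, and $\pi_*\O(lP)$ is locally free of rank $1+l\deg P$ and commutes with base change. So $C^0=\operatorname{Proj}\bigoplus_l\pi_*\O(lP)$ is flat of genus zero, and $\tau_*\O=\O$ universally. By the rigidity lemma, $C^0$ is independent of $P$.

The sheaf $R^1\tau_*\O$ has finite support over the base. By the Leray spectral sequence, its pushforward to the base is the line bundle $\E^*$. It is therefore the pushforward of $\E^*$ by a section.
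\end{proof}

Let $\Pic$ be the group scheme of line bundles of multidegree zero on $C$. It is smooth and separated, with Lie algebra $\E^*$. Consider the local section
$$\AJ=\cL\Big(-\sum_v(D\cdot\beta_v)\,p_v\Big)$$
of $\Pic^r$. Line bundles of multidegree zero on $C^0$ come from the base, and the $\O(p_v)$ descend to $C^0$. Hence, over $\cI=0$, the bundles $\cL$ descend to $C^0$ exactly where $\AJ=0$. The sections $s$ then descend as well. We define $\cG$ by the ideal $\cK=\cI+(\AJ)$; by what was just said, it does not depend on the points $p_v$. On $\fL^N$, put
$$\cK_N=\cK+(t_N).$$

\begin{lmm}\label{local_lmm}
Let $|\rho|=N$. Near a point of $E_\rho\subset\fL^N$ lying over $\cG$, there are coordinates $w_1,\dots,w_\nu$ on the polydisc factor and monomials $\zeta_1,\dots,\zeta_\nu$ dividing $t_{N-1}$ such that
$$\log\AJ\equiv\sum_{i=1}^\nu\zeta_iw_i\alpha_i\pmod{t_N},$$
where $\alpha_1,\dots,\alpha_\nu$ is a basis of the span of the $a_i$ and the $b_j$ with $j\in J$. In particular,
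$$\cK_N=(t_N,\zeta_1w_1,\dots,\zeta_\nu w_\nu).$$
\end{lmm}

\begin{proof}
Assign the vector $b_j$ to leg $j$ and $-D\cdot\beta_v$ to the leg $p_v$. For an edge or leg $e$, let $\alpha_e$ be the sum of the vectors at or beyond $e$. On smooth fibers, \eqref{pos_e} gives
\begin{equation}\label{AJ_e}
\AJ=\O\Big(\sum_{e\text{ leaving the core}}\alpha_e\bar p_e\Big)\otimes\exp\Big(\sum_e\zeta_{v(e)}w_e\alpha_e\Big).
\end{equation}
These fibers are dense, so the first factor extends over the chart and is independent of the $w_e$. It is trivial at our point and so has a logarithm. Every integral linear form that kills the $\alpha_e$ leaving the core kills this logarithm. So the logarithm takes values in the span of these $\alpha_e$.

If $v(e)$ lies on a branch, then $t_N$ divides $\zeta_{v(e)}$. The remaining $\alpha_e$ span the same space as the $a_i$ and the $b_j$ with $j\in J$. For the inner vertices $v$ of the skeleton, the $\zeta_v$ divide $t_{N-1}$ and are totally ordered by divisibility. Run through these vertices in this order, and select each outgoing $e$ whose $\alpha_e$ is independent of those already selected. Call the results $e_1,e_2,\dots$, and put $\alpha_i=\alpha_{e_i}$ and $\zeta_i=\zeta_{v(e_i)}$.

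Every inner $\alpha_e$ is then a combination of those $\alpha_i$ for which $\zeta_i$ divides $\zeta_{v(e)}$. This is clear if $v(e)$ is on the skeleton. Otherwise $r\le1$ and only the numbers $b_j\ge0$ occur beyond $e$. So if $\alpha_e\neq0$, the edge by which the path to $e$ leaves the skeleton also has $\alpha\neq0$. It follows that, modulo $t_N$, the coefficient of $\alpha_i$ in $\log\AJ$ is $\zeta_iw_i$, where $w_i-w_{e_i}$ is independent of $w_{e_1},\dots,w_{e_\nu}$.
\end{proof}

Let $W_\rho\subset E_\rho$ be the closed substack of $\fL^N$ defined near $E_\rho$ by the ideal $(\cK_N:t_{N-1})$. It lies over $\cG$. By Lemma~\ref{local_lmm}, its local equations are
\begin{equation}\label{W_e}
t_N/t_{N-1}=w_1=\dots=w_\nu=0.
\end{equation}
If $\rho$ is level, then $h$ is constant on the inner curve and $W_\rho=E_\rho$.

\subsection{Derived Setup}

By Lemma~\ref{contr_lmm} and rigidity, $Z\to M_\Delta$ is an isomorphism on classical truncations. The tangent complexes of $Z/\Delta$ and $M/\wh\fL$ are the cohomology of $f^*T$ on $C^0$ and on $C$. So there is an exact triangle
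\begin{equation}\label{tri_e}
\mathbb T_{Z/\Delta}\longrightarrow\mathbb T_{M/\wh\fL}\big|_Z\longrightarrow Q[-1],\qquad Q=\ev_0^*T\otimes\E^*,
\end{equation}
where $\ev_0$ is evaluation at $o$. Let $\phi^!$ denote the genus-zero virtual pullback, for cycles over $\cG$. Thus $[Z]^\vir=\phi^![\Delta]$.

\begin{lmm}\label{dil_lmm}
The stack $M^\red$ is quasi-smooth over $\wh\fL$, of the same virtual dimension as $M$, and its truncation is closed in that of $M$. With $R(x)=\sum_ic_{n-i}(Q)x^i$,
\begin{equation}\label{dil_e}
[M]^\vir-[M^\red]^\vir=\frac{R(0)-R(-\Delta)}{\Delta}\cap[Z]^\vir\in A_*(M).
\end{equation}
\end{lmm}

\begin{proof}
Let $\epsilon$ be a local equation of $\Delta$. Locally, $M$ is the derived zero locus of a tuple of functions on a scheme smooth over $\wh\fL$. Since $Z$ is quasi-smooth, \eqref{tri_e} gives a surjection from the bundle of equations onto $Q$. So we may write the tuple as $(f_1,f_2)$, with the summand of $f_2$ mapping isomorphically to $Q$.

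The morphism from $Z$ to the derived zero locus of $(f_1,\epsilon)$ is then an \'etale closed immersion, hence locally an isomorphism. Under this identification, $Z\to M_\Delta$ is a null-homotopy of $f_2$ in the Koszul complex of $(f_1,\epsilon)$. This is an expression $f_2=Af_1+\epsilon f_3$. Replacing $f_2$ by $f_2-Af_1$, we obtain derived zero loci
\begin{equation}\label{model_e}
M=\{f_1=\epsilon f_3=0\},\qquad Z=\{f_1=\epsilon=0\},\qquad M^\red=\{f_1=f_3=0\}.
\end{equation}
The last equality follows from \eqref{red_e}, because the fiber of $\O_S\to\O_{S_\Delta}$ is $\epsilon\!:\O_S\to\O_S$. This proves the first sentence. The argument did not use that the base is smooth.

Let $\mathbb B$ be the blowup of $\wh\fL\times\P^1$ along $\Delta\times0$, with exceptional divisor $\Delta'$. It is a local complete intersection. Let $\C^*$ act on it with weight $\hbar$ on $T_0\P^1$. Apply \eqref{red_e} to $M\times_{\wh\fL}\mathbb B$ and $Z\times_\Delta\Delta'$. The result is a quasi-smooth Deligne-Mumford stack $\mathbb M$ with a $\C^*$-action and a proper invariant morphism to $M$. It has three fixed loci.
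\begin{enumerate}[label=(\roman*)]
\item Over $\infty$ lies $M$, with normal weight $-\hbar$.
\item Over the proper transform of $\wh\fL\times0$ lies $M^\red$, with normal weight $\hbar-\Delta$.
\item The third lies over the nodes of the fibers of $\mathbb B\to\wh\fL$. There $\mathbb B=\{\epsilon=\xi\epsilon'\}$, where $\xi$ and $\epsilon'$ have weights $\hbar$ and $\Delta-\hbar$, and $\Delta'=\{\xi=0\}$. By \eqref{model_e}, $\mathbb M=\{f_1=\epsilon'f_3=0\}$. Over $\Delta'$ the stack $\mathbb M$ maps to $Z\times_\Delta\Delta'$, with relative tangent complex $Q(-\Delta')[-1]$. So the fixed locus is $Z$, and the inverse Euler class of its virtual normal bundle is $R(-\hbar)/\hbar(\Delta-\hbar)$.
\end{enumerate}
By virtual localization \cite{GP,AKLPR}, the pushforward of $[\mathbb M]^\vir$ to $M$ is
$$\frac{[M]^\vir}{-\hbar}+\frac{[M^\red]^\vir}{\hbar-\Delta}+\frac{R(-\hbar)}{\hbar(\Delta-\hbar)}\cap[Z]^\vir.$$
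It is also a polynomial in $\hbar$. The vanishing of the coefficient of $\hbar^{-1}$ is \eqref{dil_e}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{red_prp}]
Any two choices of $\wh\fL$ are dominated by a third. The construction \eqref{red_e} commutes with base change, and virtual pullback commutes with proper pushforward. So $[\ov M_1]^\red$ is independent of $\wh\fL$. For the same reason, $[M]^\vir$ pushes forward to $[\ov M_1]^\vir$.

We claim that $\cI=(\epsilon)$ at every point $f$ of $M^\red$ over $\Delta$. Let $\Pic'(S)$ be the fiber of $\Pic(S)\to\Pic(S_\Delta)$. This is a smooth group scheme, with local coordinate $\log/\epsilon$ and with fiber $\C$ over points of $\Delta$. For any line bundle $L$ on $X$, the bundle $f^*L(-\sum(L\cdot\beta_v)p_v)$ and its descent to $C^0$ define, near $f$, a morphism $\chi_L\!:M^\red\to\Pic'$. It is additive in $L$. For $L=\O(D_l)$, it is the pullback of $\log\AJ_l/\epsilon$.

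For very ample $L$, a general section identifies $f^*L$ with $\O(P)$, for $P$ as in \eqref{res_e}, compatibly with descent. So $\chi_L$ is pulled back from the space of such divisors $P$, which is smooth over $\wh\fL$. On that space $\O(P-\sum(L\cdot\beta_v)p_v)$ is trivial modulo $\cI$, so $\chi_L$ lies in $\cI/\epsilon$. If the ideal $\cI/\epsilon$ vanished at $f$, then $\chi_L(f)$ would vanish for all very ample $L$, and hence for all $L$. Then $\cK/\epsilon$ would vanish at $f$, contrary to $\cK=(\epsilon)$. This proves the claim.

Let $\cV_L$ be the fiber of the morphism from $R\pi_*f^*L$ to the pushforward of $\ev_0^*L\otimes\E^*[-1]$ from $M^\red_\Delta$. By \eqref{res_e}, it is locally the pullback of
$$\O\oplus\big[\pi_*\O_P(P)\xrightarrow{\ \mathrm{res}/\epsilon\ }\E^*(-\Delta)\big].$$
By the claim, this is a vector bundle near $\Delta$. Away from $\Delta$ the map $f$ is nonconstant on the core, so $H^1(f^*L)=0$. The construction \eqref{red_e} commutes with fiber products of targets over $\A^r$. Hence the reduced space of $X'$ is the derived zero locus of a section of $\cV_L$, which gives (1).

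In case (2), $T=\O(1)^{\oplus n}$. The tangent complex of $M^\red/\wh\fL$ is then $\cV_{\O(1)}^{\oplus n}$. So $M^\red$ is smooth over $\wh\fL$, and (2) follows from \ref{L1}.
\end{proof}

\subsection{Segre Class Computations}

\begin{prp}\label{cycle_prp}
In $A_*(\ov M_1)$, with $\{\cdot\}_d$ denoting the part of degree $d$,
$$[\ov M_1]^\vir-[\ov M_1]^\red=\sum_\rho\bigg\{\frac{\ev_0^*c(T)}{(1+\tilde\psi)(1-z)}\bigg\}_{n-1-\nu(\rho)}\cap\phi^![W_\rho].$$
\end{prp}

\begin{proof}
Choose $\wh\fL$ over $\wt\fL_1$ so that each $\cK_N$ defines a Cartier divisor $\Delta_N$. Then $\Delta_0=0$, the differences $F_N=\Delta_N-\Delta_{N-1}$ are effective, and $\Delta_N=\Delta$ for large $N$. Intersections with Cartier divisors commute, so the right-hand side of \eqref{dil_e} telescopes into
\begin{equation}\label{tele_e}
\sum_N\frac{R(-\Delta_{N-1})-R(-\Delta_N)}{F_N}\cap\phi^![F_N].
\end{equation}
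The $N$th term is the part of $c(Q(-\Delta_{N-1}))\cap\phi^!s(F_N,\wh\fL)$ of the virtual dimension.

Let $U$ be the open subset of the blowup of $\fL^N$ along $\cK_{N-1}$ on which $t_{N-1}$ generates $\cK_{N-1}$. Outside $U$ we have $\cK_N=\cK_{N-1}$, so $F_N$ lies over $U$. By Lemma~\ref{local_lmm}, near $E_\rho$ the space $U$ is obtained by replacing the coordinates $w_i$ with $\bar w_i=\zeta_iw_i/t_{N-1}$. The divisor $F_N$ is the preimage of
$$\{t_N/t_{N-1}=\bar w_1=\dots=\bar w_\nu=0\}\subset U.$$
This locus is regularly embedded and maps isomorphically to $W_\rho$. Inside $E_\rho$ it is the zero scheme of $\log\AJ/t_{N-1}$, a section of $\wt\E^*$ tensored with the fixed $\nu$-dimensional span of Lemma~\ref{local_lmm}. By \eqref{E_e}, its normal bundle in $U$ has class $\wt\E^*\otimes(\gamma+\O^\nu)$, and $Q(-\Delta_{N-1})$ restricts on it to $\ev_0^*T\otimes\wt\E^*$.

By the birational invariance of Segre classes \cite[Section 4.2]{F}, the contribution of $\rho$ to \eqref{tele_e} is
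$$c_{n-1-\nu}\big((\ev_0^*T-\gamma-\O^\nu)\otimes\wt\E^*\big)\cap\phi^![W_\rho].$$
For a K-theory class $K$ of rank $d\ge0$, we have $c_d(K\otimes\wt\E^*)=\{c(K)/(1+\tilde\psi)\}_d$. This gives the stated term.
\end{proof}

\subsection{Separating the Inner Curve from the Branches}\label{split_subs}

Fix $\rho$ with $|\rho|=N$. We pass to the product in \eqref{E_e}, which accounts for the factor $1/|\Aut\,\rho|$.

Give $[\wt\E^*/\C^*]$ the log structure defined by the boundary of $\wt\cM_\rho$ and by the zero section. The zero section plays the role of $E_\rho$, and we write $t$ for its equation. Over this stack, take the dual graph of the inner curve and truncate its legs $p_1,\dots,p_m$ at distance $\delta_N$ from the core. Let $\fL^{\rm in}$ be the log \'etale stack of balanced nonnegative functions on this graph with slopes $-a_i$ and $b_j$ on the legs.

Inside the open part of $\fL^{\rm in}$ with trivial log structure, take the locus where $\cL=\O(\sum b_jp_j-\sum a_ip_i)$ is trivial. Let $\fH$ be its closure. The proof of Lemma~\ref{local_lmm} applies here with no terms from the branches. It shows that $\fH$ is locally $\{w_1=\dots=w_\nu=0\}$, for the same functions $w_i$. In particular, $\fH$ is log smooth.

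On $\fH$, the bundles $\cL$ are pulled back from bundles $\cL_0$ on the base. So the values of $h$ at the ends of the truncated legs define a morphism $\fH\to[\bA_\rho/G]$. The open part of $\fH$ is $[\cH_\rho/G]$, and there this morphism is given by the $u_{il}$. We replace $\fH$ by its fs base change to $[Y/G]$.

\begin{lmm}\label{inner_lmm}
The morphism $\fH\to[\ov\cH_\rho/G]$ is proper and birational, and $\pr(\partial\cH_\rho)\subset Y_\rho$.
\end{lmm}

\begin{proof}
We may assume $Y=\bA_\rho$. Consider one entry of a balanced function on the truncated graph. Suppose it attains its minimum at a vertex which is not the end of a truncated leg. All outgoing slopes there are nonnegative, including the $b_j$, and their sum is zero. So they all vanish, and the minimum is attained at the neighboring vertices too. We call this the minimum principle.

It follows that a balanced function is determined by its values at the ends of the truncated legs. So the morphism is representable and separated. Next, take an arc in $\cH_\rho$ with a limit in $\ov\cH_\rho$. The orders of the $x_l$ along the components of the limit curve form a balanced function whose end values are $\val(u_{il})\ge0$. This function is nonnegative by the minimum principle. So the arc lifts to $\fH$, which proves properness.

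If $x_l$ is constant, then $u_{1l}=\dots=u_{ml}$ on $\ov\cH_\rho$. Otherwise, at a point with $t=0$ all truncated legs have positive length. The minimum principle then shows that the $l$th entry of $h$ is positive at every vertex of the inner curve. It is therefore positive at the end of each leg of slope $-a_{il}\ge0$. This is \eqref{Lambda_e}.
\end{proof}

\begin{proof}[Proof of Theorem 1A]
Let $\cN=\wt\E^*\boxtimes\gamma$ be the normal bundle of $E_\rho$. Give it the log structure defined by the zero section and the boundary of $E_\rho$. The log structures of $\cN$ and $\fM^N$ have the same restriction to $E_\rho$. The stack of balanced nonnegative functions depends only on the log structure and on the dual graph with its lengths. So this stack can also be formed over $\cN$, and its restriction to the zero section is $\fL^N|_{E_\rho}$.

Cut the graph along the circle of radius $\delta_N$. A function on the graph is the same as a function on the inner part and functions on the branches which agree at the $m$ cut points. Together with \eqref{W_e}, this shows that $W_\rho$ is the divisor $\{t=0\}$ in the fs fiber product of $\fH$ and $\fO_\rho$ over $[Y/G]$, up to the log modification induced by $Y\to\bA_\rho$. This modification is proper and birational, so it does not affect the pushforward of the divisor.

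The fs fiber product is finite over the ordinary one. Since $q$ is flat, every generic point of the ordinary fiber product lies over $[\cH_\rho/G]$. The two fiber products agree there. So the morphism between them is birational. By Lemma~\ref{inner_lmm}, the projection formula, and flat base change, the class
$$\frac{\prod_{j\in J}\psi_j^{c_j}}{1+\tilde\psi}\cap[\{t=0\}]$$
pushes forward to $q^*\Theta_\rho$ on $q^{-1}(Y_\rho)$.

On $W_\rho$, the curve $C^0$ is obtained from the wedge of the branches by contracting rational subcurves of weight zero. So the two curves have the same lifts to $X$ and the same obstruction theory, and $\phi^!$ commutes with the pushforward just computed. The classes $z$ and $\psi_j$ for $j\notin J$, and all evaluation maps, come from $\cZ_\rho$, with $\ev_j=\ev_0$ for $j\in J$. Proposition~\ref{cycle_prp} now gives \eqref{A_e}.

It remains to check that $\cZ_\rho$ is proper and to derive \eqref{smooth_e}. Suppose first that $r=1$. If $a_i\ge0$, then $\fB_i^+=\fB_i\times\A$. If $a_i<0$, then $\fB_i^+$ is the normalization of the hypersurface $u'=u\zeta^{|a_i|}$. Here $u'$, $u$, and $\zeta$ are the sections attached to the value of $h$ at the vertex of leg $0$, to $h_i$, and to $\ell_i$. So the divisor $\{u=0\}$ is finite over $\fB_i\times\A$ and pushes forward to $\{u'=0\}\times\A$.

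Property \ref{L2} also applies to $\fB_i$ when $a_i<0$, since replacing the slope on leg $0$ by zero only twists $\cL$. Hence $\cZ_\rho$ is finite over the bundle $\P(\bigoplus L_i)$ on a fiber product of spaces of ordinary stable maps. For general $r$, properness follows by taking fs fiber products and the modification $Y$.

For $r=1$, we have also shown that $q^*[\Lambda_\rho]$ pushes forward to the fundamental cycle of a projective bundle $\P_\rho=\P(\bigoplus L_i)$. If $\rho$ is level, its base is the fiber product of the $\fB_i$ over $\A$. If $\rho$ is steep, its base is their fiber product over $B\C^*$, with $\fB_i$ replaced by the divisor $\{u'=0\}$ whenever $a_i\le0$. A lift of the wedge is a tuple of lifts of the branches agreeing at $0$. So the virtual pullback of this base is the Gysin pullback by the diagonal of $X^m$ or $D^m$, respectively. The case $r=0$ is the same as the level case, with $\A$ replaced by a point. Since $z^{m-1+p}$ pushes forward to $\eta_p$, we obtain \eqref{smooth_e}.
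\end{proof}

\section{Proof of Theorem 1B}\label{B_sec}

In this section $r\le1$ and there are no descendants. On both $\wt\fL_1$ and $\wt\fL_0^\bullet$, write $\delta=\delta'+\delta''$, where $\delta'$ is the sum of the level $E_\rho$ and $\delta''$ is the sum of the steep ones. Put
$$y'=-\lambda-\delta',\qquad y=-\lambda-\delta.$$
The function $h$ is constant on the inner curve of a level type. So, as the radius of the circle grows, the level types occur before the steep ones.

Subsection~\ref{split_subs} applies to $\wt\fL_0^\bullet$ as well. There the inner curve is rational, $\theta$ has a double zero at the point $0$, and $\fH=\fL^{\rm in}$.

\subsection{A Degree Computation}

For a steep type $\rho$, let
$$e(\rho)=|J|+\#\{i:a_i\le0\}.$$
This number is positive, because $\sum a_i=\sum_{j\in J}b_j$. Suppose that $e(\rho)=1$. The function $x$ then has poles $p_1,\dots,p_d$, which we order so that $0<a_1\le\dots\le a_d$, and a single zero $p_*$. Also $\Lambda_\rho=\C^d$.

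Let $\cH^1$ be the fiber of $\cH_\rho$ over a general elliptic curve $(\Sigma,p_*)$. Let $\cH^0$ be the genus-zero version of $\cH_\rho$. Both $\partial\cH^0$ and $\partial\cH^1$ have dimension $d$. The functions $\delta$, $\delta''$, and $\kappa$ on the truncated graph define Cartier divisors on $\ov\cH{}^g$. For such a divisor $F$, let $\deg_gF$ be the degree over $\Lambda_\rho$ of the part of $[F]$ contained in $\partial\cH^g$.

\begin{lmm}\label{deg_lmm}
If $e(\rho)=1$, then $\deg_1\delta''=\deg_0(\kappa-\delta'')$.
\end{lmm}

\begin{proof}
We count the preimages of a general point with $|u_1|\gg\dots\gg|u_d|$. Call an inner curve a \emph{chain} if its dual graph is a path $v_1,\dots,v_d$, where $v_1$ is the core, $v_i$ carries $p_i$, and $v_d$ carries $p_*$.

Consider an arc in $\cH^g$ with $\val(t)>0$ and $\val(u_1)<\dots<\val(u_d)$. We claim that its limit is a chain. Let $\ell(v)>0$ be $\delta$ minus the distance from the core to $v$. If $v$ carries $p_i$, then $\val(u_i)=h(v)-a_i\ell(v)$. So no vertex carries two poles, since $i<j$ would give $\val(u_i)\ge\val(u_j)$.

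By stability, every terminal vertex must then carry $p_*$. So the graph is a path, and each vertex other than the core carries exactly one pole. The core carries a pole too. In genus zero this follows from stability. In genus one, all the poles would otherwise be close to $p_*=0$, and the relation $\sum a_ip_i=0$ would have exactly one term of lowest order.

Let consecutive vertices $v,v'$ carry $p_i$ and $p_j$, and let $A>0$ be the slope from $v$ to $v'$. Then $\ell(v)>\ell(v')$ and
\begin{equation}\label{chain_e}
\val(u_j/u_i)=(A+a_i)\ell(v)-(A+a_j)\ell(v').
\end{equation}
If $j<i$, the right-hand side is positive and the left-hand side is negative. So $i<j$, and the claim follows.

In genus zero there is one chain. In genus one, the chains in the closure of $\cH^1$ are those for which $p_1$ is a nonzero $a_1$-torsion point. There are $a_1^2-1$ of them. By the claim, compactness, and curve selection, if the ratios $u_{i+1}/u_i$ are small enough then the whole fiber of $\partial\cH^g$ over $u$ lies over prescribed neighborhoods of the chains.

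Near a chain, choose a coordinate $w$ centered at $p_*$ in which $\theta$ is constant. In genus zero normalize $p_1=1$; in genus one $p_1$ is determined by the other points. We use the coordinates
$$\xi_1=p_2,\qquad\xi_i=p_{i+1}/p_i\quad(1<i<d),\qquad t,\qquad u_1,$$
where $\theta=t\,\xi_1\cdots\xi_{d-1}\,\partial_w$. With $A_i=a_1+\dots+a_i$, equation \eqref{chain_e} says that
$$u_{i+1}/u_i=(\text{unit})\cdot\xi_i^{A_i+a_i}\,(\xi_{i+1}\cdots\xi_{d-1}t)^{a_i-a_{i+1}}.$$
This system is triangular. So the units can be removed by multiplying $\xi_{d-1},\dots,\xi_1$, in that order, by analytic units. If $p_*$ is the attaching point of a branch, its coordinate $u_*$ is a unit times $u_dt^{A_d+a_d}$, and so does not affect the closure.

Thus the germs of $\ov\cH{}^0$ and $\ov\cH{}^1$ over the chains are all isomorphic, compatibly with $t$, with $\delta$, and with the maps to $\Lambda_\rho$. This gives $\deg_1\delta=(a_1^2-1)\deg_0\delta$.

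Finally, the circle between $v_i$ and $v_{i+1}$ crosses edges of slopes $-a_1,\dots,-a_i$ and $A_i$. Beyond $v_d$ it crosses edges of slopes $-a_1,\dots,-a_d$ and possibly $A_d$. So $\delta''=\delta$ and $\kappa=a_1^2\delta$ on these germs, and the lemma follows.
\end{proof}

\subsection{Summing the Contributions}

Let $B$ be a class on the preimage of $\cG$ in $\wt\fL_1$, or on $\wt\fL_0^\bullet$. Its genus-zero virtual pullback can be paired with each $\ev_0^*c_i(T)\prod_j\ev_j^*\mu_j$. We write $B\sim B'$ if these numbers agree for $B$ and $B'$. A polynomial in divisor classes with no cycle indicated is applied to $[\wt\fL_0^\bullet]$.

Let $t'$ and $t''$ be local equations of $\delta'$ and $\delta''$ on $\wt\fL_1$. The first nonzero slope occurs at distance $\delta'$ from the core. So Lemma~\ref{local_lmm} gives $\cK=t'\cdot(t'',w_1)$ near $\delta''$, and $\cK=(t')$ elsewhere. Let $W$ be defined by $(\cK:t')$. It is a Cartier divisor in $\delta''$, with normal bundle $\E^*(-\delta')$.

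Let $\hh_p(x_1,x_2)$ be the sum of all monomials of degree $p$. The proof of Proposition~\ref{cycle_prp}, applied to the two ideals $(t')\supset\cK$, shows that $\GW_1(\mu)-\GW_1^0(\mu)$ is obtained by pairing $\ev_0^*c_{n-p}(T)\prod_j\ev_j^*\mu_j$ with
\begin{equation}\label{sigma_e}
\sigma_p=\hh_{p-1}(-\lambda,y')[\delta']+\hh_{p-2}(y',y)[W]
\end{equation}
and summing over $p\ge1$. On $\delta'\cap\delta''$, the divisor $W$ is the zero scheme of the section $\log\AJ/t'$ of $\E^*(-\delta')$. Since $\delta''=y'-y$, this gives
\begin{equation}\label{comm_e}
\delta'\cdot[W]=y'(y'-y)[\delta'].
\end{equation}

If $\rho$ is level, then $E_\rho\subset\wt\fL_1$ is, up to $\Aut\,\rho$, the product of $\wt\cM_\rho$ with a stack from which $y$, $y'$, and the space of lifts are pulled back. We have $\dim\wt\cM_\rho=|\rho|\ge1$. Equality holds only for $m=1$ and $J=\emptyset$, and then $E_\rho=\ov\cM_{1,1}\times\wt\fL_0^\bullet$. Hence, for every polynomial $F$,
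\begin{equation}\label{level_e}
F(y,y')[\delta']\sim0,\qquad\lambda F(y,y')[\delta']\sim\tfrac1{24}F(y,y').
\end{equation}

\begin{lmm}\label{steep_lmm}
For every $l\ge0$, we have $y^l[W]\sim0$ and $\lambda y^l[W]\sim\frac1{24}y^l(\kappa-\delta'')$.
\end{lmm}

\begin{proof}
The class $24\lambda[W]$ is represented by the fiber $W_\Sigma$ of $W$ over a general point $\operatorname{Spec}\C\to\ov\cM_{1,1}$. Let $V$ be an irreducible component of $W$, of $W_\Sigma$, or of $\delta''\subset\wt\fL_0^\bullet$. Its dimension is $k-2$ in the first case and $k-3$ in the other two.

At the generic point of $V$, take the maximal connected subcurve of weight zero containing the core. Its type $\rho$ is steep. We pass to a finite cover of $V$ on which the branches are labeled. By the minimum principle, $h$ is positive at the first vertex $v_i$ of each branch with $a_i\le0$. So forgetting the inner curve maps $V$ to the base of the bundle $\P_\rho$ of Subsection~\ref{split_subs}. This map is proper by \ref{L2}. The point $[\zeta_{v_1}:\dots:\zeta_{v_m}]$ lifts it to a rational map $V\dashrightarrow\P_\rho$. Let $P$ be the closure of its image.

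Blow up $P$ so that, on each branch, the distance $\delta^{(i)}$ from $v_i$ to the nearest vertex of nonzero weight becomes Cartier. These distances vanish at the generic point. Let $\wt P$ be the closure of the resulting rational section of $\P(\bigoplus L_i(\delta^{(i)}))$. A modification of $V$ maps properly to $\wt P$, and $\E(\delta)$ is the pullback of the tautological line bundle. So the pairings of $y^l[V]$ are $\deg(V/P)$ times numbers that depend only on $P$, and not on the genus. They vanish if $\dim P<\dim V$.

Since $\dim\fB_i=|J_i|-2$,
$$\dim\P_\rho=\sum_i\big(|J_i|-2\big)-\#\{i:a_i\le0\}+2(m-1)=k-2-e(\rho)\le k-3.$$
This proves the first statement. For the second, only the $V$ with $e(\rho)=1$ that dominate a component $P$ of $\P_\rho$ matter.

At the generic point of such a $V$, all the $v_i$ are at distance $\delta$ from the core. So $V\subset E_\rho$, and the later blowups are isomorphisms there. The order of a boundary divisor along $V$ is determined by the log structure. It can therefore be computed in the fiber product of $\fH$ and $\fO_\rho$ from Subsection~\ref{split_subs}. By flat base change, the coefficients of $[P]$ in the pushforwards of $[W_\Sigma]$ and of $\kappa-\delta''$ are $\deg_1\delta''$ and $\deg_0(\kappa-\delta'')$, each multiplied by the coefficient of $[P]$ in $[\P_\rho]/|\Aut\,\rho|$. They are equal by Lemma~\ref{deg_lmm}.
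\end{proof}

\begin{proof}[Proof of Theorem 1B]
In genus one, $\lambda^2=0$. By \eqref{level_e}, $\sigma_1\sim0$, and for $p\ge2$ the first term of \eqref{sigma_e} is equivalent to $-\frac1{24}y'^{\,p-2}$.

For the second term, use $y'=-\lambda-\delta'$ and $y'^2=(\lambda-y')\delta'$. Equations \eqref{comm_e} and \eqref{level_e} and Lemma~\ref{steep_lmm} give
$$y'^{\,i}y^{p-2-i}[W]\sim\frac1{24}\begin{cases}
0,&i=0;\\
-y^{p-3}(\kappa-y'+y),&i=1;\\
y'^{\,i-1}(y'-y)\,y^{p-2-i},&2\le i\le p-2.
\end{cases}$$
For $p\ge3$, the terms with $i\ge2$ add up to $\frac1{24}(y'^{\,p-2}-y'y^{p-3})$. Hence
$$\sigma_2\sim-\frac1{24},\qquad\sigma_p\sim-\frac1{24}\big(y^{p-2}+\kappa y^{p-3}\big)\quad\text{for }p\ge3.$$
In genus zero, $y=\psi_0-\delta$. Summing over $p$ gives \eqref{B_e}.
\end{proof}

\begin{thebibliography}{AKLPR}
\small
\bibitem[AC]{AC} D.~Abramovich and Q.~Chen, \emph{Stable logarithmic maps to Deligne-Faltings pairs II}, Asian J. Math. 18 (2014).
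\bibitem[AK]{AK} D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. 139 (2000).
\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus, and J.~Wise, \emph{Comparison theorems for Gromov-Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier 64 (2014).
\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov-Witten theory}, Compos. Math. 154 (2018).
\bibitem[AKLPR]{AKLPR} D.~Aranha, A.~Khan, A.~Latyntsev, H.~Park, and C.~Ravi, \emph{Virtual localization revisited}, arXiv:2207.01652.
\bibitem[BNR1]{BNR1} L.~Battistella, N.~Nabijou, and D.~Ranganathan, \emph{Curve counting in genus one: elliptic singularities and relative geometry}, arXiv:1907.00024.
\bibitem[BNR2]{BNR2} L.~Battistella, N.~Nabijou, and D.~Ranganathan, \emph{Logarithmic negative tangency and root stacks}, arXiv:2402.08014.
\bibitem[CL]{CL} H.-L.~Chang and J.~Li, \emph{An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics}, J. Differential Geom. 100 (2015).
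\bibitem[Ch]{Ch} Q.~Chen, \emph{Stable logarithmic maps to Deligne-Faltings pairs I}, Ann. of Math. 180 (2014).
\bibitem[CM]{CM} T.~Coates and C.~Manolache, \emph{A splitting of the virtual class for genus one stable maps}, arXiv:1809.04162.
\bibitem[CMMP]{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache, and R.~Picciotto, \emph{Higher genus reduced Gromov-Witten invariants via desingularizations of sheaves}, arXiv:2310.06727.
\bibitem[ES]{ES} T.~Ekholm and V.~Shende, \emph{Counting bare curves}, arXiv:2406.00890.
\bibitem[F]{F} W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.
\bibitem[Ge]{Ge} E.~Getzler, \emph{Intersection theory on $\ov\cM_{1,4}$ and elliptic Gromov-Witten invariants}, J. Amer. Math. Soc. 10 (1997).
\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).
\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov-Witten invariants}, J. Amer. Math. Soc. 26 (2013).
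\bibitem[HKR]{HKR} J.~Hekking, A.~Khan, and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, preprint.
\bibitem[HL]{HL} Y.~Hu and J.~Li, \emph{Genus-one stable maps, local equations, and Vakil-Zinger's desingularization}, arXiv:0812.4286.
\bibitem[Ko]{Ko} S.~Koyama, \emph{Elliptic curve counting in toric threefolds: virtual, enumerative, and tropical}, arXiv:2608.05486.
\bibitem[LO]{LO} S.~Lee and J.~Oh, \emph{Algebraic reduced genus one Gromov-Witten invariants for complete intersections in projective spaces, Part 2}, arXiv:2004.07436.
\bibitem[Li]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[LT]{LT} J.~Li and G.~Tian, \emph{Comparison of the algebraic and the symplectic Gromov-Witten invariants}, arXiv:alg-geom/9712035.
\bibitem[LZ]{LZ} J.~Li and A.~Zinger, \emph{On the genus-one Gromov-Witten invariants of complete intersections}, J. Differential Geom. 82 (2009).
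\bibitem[M]{M} C.~Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).
\bibitem[P]{P} R.~Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. 208 (1999).
\bibitem[RSW1]{RSW1} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry I}, arXiv:1708.02359.
\bibitem[RSW2]{RSW2} D.~Ranganathan, K.~Santos-Parker, and J.~Wise, \emph{Moduli of stable maps in genus one and logarithmic geometry II}, arXiv:1709.00490.
\bibitem[STV]{STV} T.~Sch\"urg, B.~To\"en, and G.~Vezzosi, \emph{Derived algebraic geometry, determinants of perfect complexes, and applications to obstruction theories for maps and complexes}, J. Reine Angew. Math. 702 (2015).
\bibitem[Th]{Th} M.~Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem[VZ]{VZ} R.~Vakil and A.~Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\P^n$}, Geom. Topol. 12 (2008).
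\bibitem[Xu]{Xu} G.~Xu, \emph{Reduced Gromov-Witten invariants without ghost bubble censorship}, arXiv:2604.13209.
\bibitem[Z1]{Z1} A.~Zinger, \emph{Standard versus reduced genus-one Gromov-Witten invariants}, Geom. Topol. 12 (2008).
\bibitem[Z2]{Z2} A.~Zinger, \emph{Reduced genus-one Gromov-Witten invariants}, J. Differential Geom. 83 (2009).
\end{thebibliography}

\end{document}
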